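\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\hX}{\widehat{X}}
\allowdisplaybreaks

\begin{document}

\title{A short proof of the $L^{q}$-error estimates for irregular functionals of random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Taguchi, Tanaka and Yuasa proved the multi-dimensional Avikainen estimate
$\e[|f(X)-f(\hX)|^{q}]\leq C\,\e[|X-\hX|^{p}]^{\frac{1-q/r}{p+1}}$
for random vectors $X,\hX$ with bounded densities and $f\in BV(\real^{d})$ such that $f(X)$ and $f(\hX)$ are in $L^{r}$.
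We give an elementary proof, which averages the triangle inequality against the minimum of two Gaussian densities at a single scale.
It needs no maximal function, Poincar\'e inequality or coarea formula.
It recovers the theorem with its explicit constants, removes the dimension from those constants, and improves the exponent when $r<\infty$.
The companion estimates for Orlicz--Sobolev, variable exponent and fractional Sobolev spaces follow from the same pointwise inequality.
\end{abstract}

\section{Introduction}\label{sec_1}

Let $X(T)$ be the terminal value of a stochastic differential equation (SDE) and let $X^{(n)}(T)$ be its Euler--Maruyama approximation.
The cost of computing $\e[f(X(T))]$ by the multilevel Monte Carlo method \cite{Gi08} depends on how fast the moments of $f(X(T))-f(X^{(n)}(T))$ decay.
For H\"older continuous $f$, the decay can be read off from the strong error of the scheme.
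For discontinuous $f$ on the real line, the basic tool is due to Avikainen.

\begin{Thm}[Theorem 2.4 (i) in \cite{Av09}]
Suppose that $f:\real\to\real$ has bounded variation, that the real random variable $X$ has a bounded density, and that $p,q\in[1,\infty)$.
There is a constant $C$ such that every real random variable $\hX$ satisfies
\[
\e\big[|f(X)-f(\hX)|^{q}\big]\leq C\,\e\big[|X-\hX|^{p}\big]^{\frac{1}{p+1}}.
\]
\end{Thm}

Giles and Xia \cite[Proposition 5.3]{GiXi17} gave a short proof for indicators of half-lines, and Taguchi \cite{Ta20} weakened the assumption on the law of $X$.
The extension to $BV(\real^{d})$ was found by Taguchi, Tanaka and Yuasa \cite{TTY}.
To state it, let $X,\hX$ be random vectors in $\real^{d}$ with densities $p_{X},p_{\hX}$, let $V(f)$ be the total variation of $f$, and put
\begin{equation}\label{notation}
\begin{aligned}
Y&:=|f(X)-f(\hX)|, & N_{r}&:=\|f\|_{L^{r}(\real^{d},p_{X})}+\|f\|_{L^{r}(\real^{d},p_{\hX})},\\
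m_{p}&:=\e\big[|X-\hX|^{p}\big], & \rho_{\infty}&:=\|p_{X}\|_{\infty}+\|p_{\hX}\|_{\infty},
\end{aligned}
\end{equation}
with the convention $N_{\infty}:=2\|f\|_{\infty}$.

\begin{Thm}[Theorem 2.11 in \cite{TTY}]\label{TTY_thm}
Let $r\in(1,\infty]$ and $f\in BV(\real^{d})$, and suppose that $\rho_{\infty}$ and $N_{r}$ are finite.
For $p\in(0,\infty)$ and $q\in[1,r)$ we have
\[
\e[Y^{q}]\leq C_{BV}\,m_{p}^{\frac{1-q/r}{p+1}},
\]
where
\[
C_{BV}:=
\begin{cases}
N_{\infty}^{q-1}\big((2K_{0})^{p}N_{\infty}+A_{1}\rho_{\infty}V(f)\big), & r=\infty,\\
2^{q-1}\big(2^{p+1}K_{0}^{p}+A_{1}\rho_{\infty}V(f)\big)+N_{r}^{r}, & r<\infty,\ m_{p}<1,\\
N_{r}^{q}, & r<\infty,\ m_{p}\geq1.
\end{cases}
\]
\end{Thm}

The numbers $K_{0}$ and $A_{1}$ depend on $d$.
They come from two facts about the maximal functions $M_{R}\nu(x):=\sup_{0<s\leq R}|\nu|(B(x;s))/\Leb(B(x;s))$ and $M\nu:=\sup_{R>0}M_{R}\nu$ of a measure $\nu$:
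\begin{gather}
|g(x)-g(y)|\leq K_{0}|x-y|\big\{M_{2|x-y|}(Dg)(x)+M_{2|x-y|}(Dg)(y)\big\},\label{Haj}\\
\Leb(\{M\nu>\lambda\})\leq A_{1}|\nu|(\real^{d})\lambda^{-1}.\label{HL}
\end{gather}
The first holds for all $g\in BV_{\mathrm{loc}}(\real^{d})$ and all $x,y$ outside a null set.

The proof in \cite{TTY}, which is the only one we know of, has three stages.
First, \eqref{Haj} is derived from the Poincar\'e inequality for $BV$ functions, Lebesgue's differentiation theorem and a chain of dyadic balls.
Next, it is combined with \eqref{HL}, which rests on a covering lemma, to treat indicators of sets of finite perimeter.
Finally, the coarea formula gives the general case.

In this article we bypass all three stages.
A maximal function controls every scale at once, but only one scale $\varepsilon$ is needed, because Markov's inequality disposes of the event $\{|X-\hX|>\varepsilon\}$.
With $Z$ a standard Gaussian vector, we set $O_{\varepsilon}f(x):=\e[|f(x+\varepsilon Z)-f(x)|]$ and check in a few lines that
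\[
|f(x)-f(y)|\leq2\{O_{\varepsilon}f(x)+O_{\varepsilon}f(y)\}\ \text{ if }|x-y|\leq\varepsilon,
\qquad
\int_{\real^{d}}O_{\varepsilon}f\,\rd x\leq\varepsilon V(f).
\]
Theorem \ref{TTY_thm} then follows by truncating $Y$, and it does so with $K_{0}=A_{1}=1$ in every dimension.

The ingredients are classical.
Splitting according to the size of $|X-\hX|$ is the device of the one-dimensional proof in \cite{GiXi17}, and truncation is used in \cite{TTY}.
Averaging the triangle inequality over an intermediate point is familiar from the proof of Morrey's inequality \cite[Section 5.6.2]{Ev}.
The integral bound on $O_{\varepsilon}f$ belongs to the heat kernel description of $BV$ due to Ledoux \cite{Le94} and to Miranda, Pallara, Paronetto and Preunkert \cite{MPPP}.
The closest argument we know is that of De Ponti and Farinelli \cite{DeFa}.
They estimate the overlap of two heat flows to obtain a dimension-free lower bound for the product of a Wasserstein distance and a perimeter, an inequality akin to the indicator case of Theorem \ref{TTY_thm}.
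Our contribution is to observe that these ingredients suffice for the whole theorem.

Section \ref{sec_2} contains the proofs.
The complete argument for $BV(\real^{d})$ consists of Lemma \ref{Lem_int}, Lemma \ref{Lem_pw} and the proof of Theorem \ref{main_0}.
The rest of that section treats the other three function spaces of \cite{TTY}.
Section \ref{sec_3} records what the improved exponent gives for the Euler--Maruyama scheme.

\subsection*{Notations}
We keep the symbols \eqref{notation} throughout, and use $1/\infty:=0$.
The weighted norm is $\|f\|_{L^{r}(\real^{d},w)}:=(\int|f|^{r}w\,\rd x)^{1/r}$, and $B(x;s)$ is the closed ball with center $x$ and radius $s$.
The vector $Z=(Z_{1},\ldots,Z_{d})^{\top}$ is standard Gaussian, and $\gamma_{\varepsilon}$ is the density of $\varepsilon Z$.
Integrals without a domain are over $\real^{d}$.
We fix a real-valued Borel representative of $f$; the choice is immaterial because $X$ and $\hX$ have densities.
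By Minkowski's inequality, $\|Y\|_{L^{r}(\Omega)}\leq N_{r}$.

\section{Multi-dimensional Avikainen's estimates}\label{sec_2}

\subsection{Function spaces}\label{sec_2_1}

\subsubsection*{Bounded variation in $\real^{d}$}
A function $f\in L^{1}(\real^{d})$ belongs to $BV(\real^{d})$ if its distributional gradient $Df$ is a finite vector measure, and then $V(f):=|Df|(\real^{d})$.
We need just one property of this space.
The standard mollifications $f_{k}$ of $f$ are smooth and satisfy
\begin{equation}\label{moll}
\|f_{k}-f\|_{L^{1}}\to0,\qquad\int|\nabla f_{k}|\,\rd x\leq V(f),
\end{equation}
where the inequality holds because $\nabla f_{k}$ is the convolution of $Df$ with a probability density.

\subsubsection*{Sobolev-type spaces}
The following definitions are not needed for Theorem \ref{TTY_thm}.

An N-function is a continuous convex function $\Phi:[0,\infty)\to[0,\infty]$ which vanishes only at $0$ and for which $\Phi(t)/t$ tends to $0$ at $0$ and to $\infty$ at $\infty$.
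We set $\Psi(t):=\sup_{u\geq0}\{tu-\Phi(u)\}$ and $\Phi^{-1}(t):=\inf\{u\geq0\,;\,\Phi(u)>t\}$.
The space $L^{\Phi}$ has the norm $\|g\|_{L^{\Phi}}:=\inf\{\lambda>0\,;\,\int\Phi(|g|/\lambda)\,\rd x\leq1\}$.
For measurable $p:\real^{d}\to[1,\infty]$, the space $L^{p(\cdot)}$ is defined in the same way with the integrand $|g(x)/\lambda|^{p(x)}$.
We write $p^{-}:=\operatorname{ess\,inf}p$ and $p^{*}:=p/(p-1)$.
H\"older's inequality takes the forms
\begin{equation}\label{Holder}
\int|gh|\,\rd x\leq2\|g\|_{L^{\Phi}}\|h\|_{L^{\Psi}},\qquad
\int|gh|\,\rd x\leq2\|g\|_{L^{p(\cdot)}}\|h\|_{L^{p^{*}(\cdot)}}
\end{equation}
(see \cite[Section 3.3]{RaRe} and \cite[Lemma 3.2.20]{DHHR}).
The spaces $W^{1,\Phi}(\real^{d})$ and $W^{1,p(\cdot)}(\real^{d})$ consist of those $f\in W^{1,1}_{\mathrm{loc}}(\real^{d})$ for which $f$ and $|Df|$ lie in $L^{\Phi}$ and $L^{p(\cdot)}$, respectively.
We write $p\in\mathcal{P}^{\log}(\real^{d})$ if there are constants $C,c$ such that, for all $x\neq y$,
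\[
\Big|\frac{1}{p(x)}-\frac{1}{p(y)}\Big|\leq\frac{C}{\log(e+1/|x-y|)},\qquad
\Big|\frac{1}{p(x)}-c\Big|\leq\frac{C}{\log(e+|x|)}.
\]

For $s\in(0,1)$ and a constant $p\in[1,\infty)$, the space $W^{s,p}(\real^{d})$ consists of those $f\in L^{p}$ for which
\[
G_{s,p}f(x):=\Big(\int\frac{|f(x)-f(z)|^{p}}{|x-z|^{d+sp}}\,\rd z\Big)^{1/p}
\]
also lies in $L^{p}$.

\subsection{Gaussian oscillation and its estimate}\label{sec_2_2}

For a Borel function $f:\real^{d}\to\real$ and $\varepsilon>0$, define
\[
O_{\varepsilon}f(x):=\e\big[|f(x+\varepsilon Z)-f(x)|\big]=\int|f(z)-f(x)|\,\gamma_{\varepsilon}(z-x)\,\rd z\in[0,\infty].
\]
The next bound is known \cite{Le94,MPPP}; we include its proof.

\begin{Lem}\label{Lem_int}
If $f\in BV(\real^{d})$, then $\int O_{\varepsilon}f\,\rd x\leq\varepsilon V(f)$ for every $\varepsilon>0$.
\end{Lem}

\begin{proof}
For smooth $f$, the fundamental theorem of calculus and the translation invariance of Lebesgue measure give
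\begin{align*}
\int O_{\varepsilon}f\,\rd x
&\leq\varepsilon\,\e\Big[\int_{0}^{1}\!\!\int|\langle\nabla f(x+u\varepsilon Z),Z\rangle|\,\rd x\,\rd u\Big]\\
&=\varepsilon\int\e\big[|\langle\nabla f(x),Z\rangle|\big]\,\rd x
\leq\varepsilon\int|\nabla f|\,\rd x,
\end{align*}
since $\langle v,Z\rangle$ has second moment $|v|^{2}$.
In general, $\int O_{\varepsilon}f\,\rd x\leq\int O_{\varepsilon}f_{k}\,\rd x+2\|f-f_{k}\|_{L^{1}}$, and we conclude by \eqref{moll}.
\end{proof}

\subsection{Main results}\label{sec_2_3}

We begin with functions of bounded variation, for which we prove a stronger form of Theorem \ref{TTY_thm}.

\begin{Thm}\label{main_0}
Let $r\in(1,\infty]$ and $f\in BV(\real^{d})$, and suppose that $\rho_{\infty}$ and $N_{r}$ are finite.
For $p\in(0,\infty)$ and $q\in[1,r)$ we have
\[
\e[Y^{q}]\leq C\,m_{p}^{\frac{1-q/r}{1+p(1-1/r)}},\qquad
C:=
\begin{cases}
N_{\infty}^{q-1}\big(2^{p}N_{\infty}+\rho_{\infty}V(f)\big), & r=\infty,\\
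2^{p}+\rho_{\infty}V(f)+N_{r}^{r}, & r<\infty.
\end{cases}
\]
\end{Thm}

\begin{Rem}\label{Rem_main}
\begin{itemize}
\item[(i)]
Theorem \ref{main_0} implies Theorem \ref{TTY_thm} whenever $K_{0},A_{1}\geq1$.
For $r=\infty$ the exponents agree and $C\leq C_{BV}$.
For $r<\infty$ and $m_{p}<1$, again $C\leq C_{BV}$, and our exponent is the larger one.
For $r<\infty$ and $m_{p}\geq1$, the claim of Theorem \ref{TTY_thm} is immediate from $\e[Y^{q}]\leq N_{r}^{q}$.

\item[(ii)]
All constants for which \eqref{Haj} and \eqref{HL} hold are at least $1$, so (i) covers every admissible choice.
Indeed, a Dirac mass $\nu$ has $\Leb(\{M\nu>\lambda\})=1/\lambda$, whence $A_{1}\geq1$.
For $g(x):=\min\{\max\{x_{1},0\},1\}$, the measure $|Dg|$ is Lebesgue measure on the slab $\{0<x_{1}<1\}$, which fills at most half of any ball centered outside it.
Thus \eqref{Haj} gives $1\leq K_{0}|x-y|$ for almost all $x,y$ with $x_{1}<0$ and $y_{1}>1$, whence $K_{0}\geq1$.
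\end{itemize}
\end{Rem}

The following pointwise inequality takes the place of \eqref{Haj}.
It requires no regularity and has no exceptional set.

\begin{Lem}\label{Lem_pw}
If $f:\real^{d}\to\real$ is Borel and $|x-y|\leq\varepsilon$, then
\[
|f(x)-f(y)|\leq2\{O_{\varepsilon}f(x)+O_{\varepsilon}f(y)\}.
\]
\end{Lem}

\begin{proof}
Let $x\neq y$ and $w(z):=\min\{\gamma_{\varepsilon}(z-x),\gamma_{\varepsilon}(z-y)\}$.
Integrating $|f(x)-f(y)|\leq|f(z)-f(x)|+|f(z)-f(y)|$ against $w(z)\,\rd z$ gives
\[
|f(x)-f(y)|\int w\,\rd z\leq O_{\varepsilon}f(x)+O_{\varepsilon}f(y).
\]
On each side of the hyperplane bisecting the segment $[x,y]$, the function $w$ is the Gaussian density centered on the opposite side.
Hence
\[
\int w\,\rd z=2\,\p\Big(\varepsilon Z_{1}>\frac{|x-y|}{2}\Big)\geq\p\Big(|Z_{1}|>\frac12\Big)\geq1-\frac{1}{\sqrt{2\pi}}>\frac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_0}]
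We may assume that $0<m_{p}<\infty$ and $N_{r}>0$.
Let $\varepsilon,\lambda>0$ and $A:=\{|X-\hX|\leq\varepsilon\}$.
Lemmas \ref{Lem_pw} and \ref{Lem_int} and Markov's inequality yield
\[
\e[Y\1_{A}]\leq2\int O_{\varepsilon}f\,(p_{X}+p_{\hX})\,\rd x\leq2\varepsilon\rho_{\infty}V(f),
\qquad
\p(A^{\mathrm{c}})\leq\varepsilon^{-p}m_{p}.
\]
Since $q\geq1$, we have $Y^{q}\leq\lambda^{q-1}Y\1_{A}+\lambda^{q}\1_{A^{\mathrm{c}}}+Y^{q}\1_{\{Y>\lambda\}}$.
Therefore
\begin{equation}\label{three}
\e[Y^{q}]\leq2\varepsilon\lambda^{q-1}\rho_{\infty}V(f)+\lambda^{q}\varepsilon^{-p}m_{p}+\e\big[Y^{q}\1_{\{Y>\lambda\}}\big].
\end{equation}
Put $\tau:=m_{p}^{1/(1+p(1-1/r))}$ and $\varepsilon:=\tau^{1-1/r}/2$, so that $\varepsilon^{-p}m_{p}=2^{p}\tau$.

If $r=\infty$, take $\lambda:=N_{\infty}$.
The last term of \eqref{three} vanishes, and the other two add up to $C\tau$.

If $r<\infty$, take $\lambda:=\tau^{-1/r}$.
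The last term is at most $\lambda^{q-r}N_{r}^{r}$.
So the three terms are at most $\tau^{1-q/r}$ times $\rho_{\infty}V(f)$, $2^{p}$ and $N_{r}^{r}$, respectively.
\end{proof}

By Remark \ref{Rem_main}, Theorem \ref{TTY_thm} is now proved.

\subsubsection*{Orlicz--Sobolev spaces and Sobolev spaces with variable exponents}

We turn to the companion estimates, Theorems 2.17, 2.21 and 2.23 in \cite{TTY}.
We obtain them with the same exponents, and with other explicit constants that we do not compare with the original ones.
For the rest of this section, we assume that $X$ and $\hX$ have densities and that
\[
r\in(1,\infty],\qquad N_{r}<\infty,\qquad q\in(0,r),\qquad\theta:=1-q/r.
\]
We define $\rho_{\Psi}$, $\rho_{p^{*}(\cdot)}$ and $\rho_{p^{*}}$ like $\rho_{\infty}$, using the norms of $L^{\Psi}$, $L^{p^{*}(\cdot)}$ and $L^{p^{*}}$.

\begin{Thm}\label{main_1}
Let $\Phi$ be an N-function and $f\in W^{1,\Phi}(\real^{d})$.
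\begin{itemize}
\item[(i)]
If $\rho_{\infty}<\infty$, and $\alpha>0$ is such that $I:=\int\Phi(\alpha|Df|)\,\rd x<\infty$, then
\[
\e[Y^{q}]\leq\inf_{t>0}\Big\{(4\sqrt{d}/\alpha)^{q}\,(\Phi^{-1}(t))^{q}\,m_{q}+N_{r}^{q}(\rho_{\infty}I)^{\theta}\,t^{-\theta}\Big\}.
\]
\item[(ii)]
If $\rho_{\Psi}<\infty$, then with $L:=2\sqrt{d}\,\rho_{\Psi}\||Df|\|_{L^{\Phi}}$,
\[
\e[Y^{q}]\leq(4^{q}+N_{r}^{q}L^{\theta})\,m_{q}^{\frac{\theta}{q+\theta}}.
\]
\end{itemize}
\end{Thm}

\begin{Thm}\label{main_2}
Let $p\in\mathcal{P}^{\log}(\real^{d})$ with $p^{-}>1$, let $f\in W^{1,p(\cdot)}(\real^{d})$, and suppose that $\rho_{p^{*}(\cdot)}<\infty$.
Then the estimate in Theorem \ref{main_1} (ii) holds with $L:=2\sqrt{d}\,A_{p(\cdot)}\rho_{p^{*}(\cdot)}\||Df|\|_{L^{p(\cdot)}}$.
\end{Thm}

\begin{Rem}
Theorem \ref{main_1} does not need the $\Delta_{2}$-condition on $\Psi$ assumed in \cite{TTY}.
Theorem \ref{main_2} is the only result here that still uses a maximal theorem.
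As in \cite{TTY}, we quote \cite[Theorem 4.3.8]{DHHR}: if $p\in\mathcal{P}^{\log}(\real^{d})$ and $p^{-}>1$, there is a constant $A_{p(\cdot)}$ such that $\|Mg\|_{L^{p(\cdot)}}\leq A_{p(\cdot)}\|g\|_{L^{p(\cdot)}}$ for all $g\in L^{p(\cdot)}$.
\end{Rem}

The proofs apply Lemma \ref{Lem_pw} at a scale that depends on the level of $Y$.

\begin{Lem}\label{Lem_tail}
Let $s\in(0,1]$, $\lambda>0$ and $\delta\geq0$, and suppose that
\begin{equation}\label{tail}
\p\big(O_{\varepsilon}f(X)>\lambda\varepsilon^{s}\big)+\p\big(O_{\varepsilon}f(\hX)>\lambda\varepsilon^{s}\big)\leq\delta\quad\text{for all }\varepsilon>0.
\end{equation}
Then $\e[Y^{q}]\leq(4\lambda)^{q}m_{qs}+N_{r}^{q}\delta^{\theta}$.
In particular, if $a>0$ and \eqref{tail} holds for every $\lambda>0$ with $\delta=L\lambda^{-a}$, then
\begin{equation}\label{power}
\e[Y^{q}]\leq(4^{q}+N_{r}^{q}L^{\theta})\,m_{qs}^{\frac{a\theta}{q+a\theta}}.
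\end{equation}
\end{Lem}

\begin{proof}
Given $t>0$, define $\varepsilon$ by $4\lambda\varepsilon^{s}=t$.
If $Y>t$ and $|X-\hX|\leq\varepsilon$, then by Lemma \ref{Lem_pw} one of the two events in \eqref{tail} occurs.
Hence
\[
\p(Y>t)\leq\p\big(4\lambda|X-\hX|^{s}>t\big)+\min\{\delta,\p(Y>t)\}.
\]
Let $Y^{*}$ be a non-increasing function on $(0,1)$ with the same distribution as $Y$.
The minimum above is the measure of $\{u\in(0,\delta\wedge1)\,;\,Y^{*}(u)>t\}$.
Integrating against $qt^{q-1}\rd t$ and using H\"older's inequality, we get
\[
\e[Y^{q}]\leq(4\lambda)^{q}m_{qs}+\int_{0}^{\delta\wedge1}Y^{*}(u)^{q}\,\rd u\leq(4\lambda)^{q}m_{qs}+N_{r}^{q}\delta^{\theta}.
\]
For \eqref{power}, we may assume $0<m_{qs}<\infty$ and take $\lambda:=m_{qs}^{-1/(q+a\theta)}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main_1} and \ref{main_2}]
For $f\in W^{1,1}_{\mathrm{loc}}(\real^{d})$ and $h\in\real^{d}$, we have
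\[
|f(x+h)-f(x)|\leq|h|\int_{0}^{1}|Df|(x+uh)\,\rd u\quad\text{for almost every }x.
\]
This is clear for smooth $f$, and under mollification both sides converge in $L^{1}_{\mathrm{loc}}$.
By Fubini's theorem and $\e[|Z|]\leq\sqrt{d}$, it follows that almost everywhere
\begin{equation}\label{conv}
O_{\varepsilon}f\leq\sqrt{d}\,\varepsilon g_{\varepsilon},\qquad
g_{\varepsilon}(x):=\frac{1}{\e[|Z|]}\,\e\Big[|Z|\int_{0}^{1}|Df|(x+u\varepsilon Z)\,\rd u\Big].
\end{equation}
The function $g_{\varepsilon}$ is an average of translates of $|Df|$.
So Jensen's inequality gives $\int\Phi(\alpha g_{\varepsilon})\,\rd x\leq\int\Phi(\alpha|Df|)\,\rd x$ for all $\alpha>0$, and thus $\|g_{\varepsilon}\|_{L^{\Phi}}\leq\||Df|\|_{L^{\Phi}}$.

For Theorem \ref{main_1} (i), let $\lambda:=\sqrt{d}\,\Phi^{-1}(t)/\alpha$.
Up to a null set, $\{O_{\varepsilon}f>\lambda\varepsilon\}$ is contained in $\{\Phi(\alpha g_{\varepsilon})>t\}$, which has Lebesgue measure at most $I/t$.
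Hence \eqref{tail} holds with $s=1$ and $\delta=\rho_{\infty}I/t$, and Lemma \ref{Lem_tail} applies.

For Theorem \ref{main_1} (ii), Markov's inequality, \eqref{conv} and \eqref{Holder} bound the left side of \eqref{tail}, with $s=1$, by
\[
\frac{\sqrt{d}}{\lambda}\int g_{\varepsilon}\,(p_{X}+p_{\hX})\,\rd x\leq\frac{L}{\lambda}.
\]
Now use \eqref{power} with $a=1$.

The same step proves Theorem \ref{main_2} once we know that $g_{\varepsilon}\leq M(|Df|)$.
In polar coordinates, $g_{\varepsilon}(x)=\int|Df|(x+\varepsilon z)\,k(z)\,\rd z$, where the probability density $k(z)$ is proportional to $|z|^{1-d}\int_{|z|}^{\infty}v^{d-1}e^{-v^{2}/2}\,\rd v$.
As $k$ is radial and decreasing, it is a mixture of uniform densities on balls centered at $0$.
This gives $g_{\varepsilon}\leq M(|Df|)$.
\end{proof}

\subsubsection*{Fractional Sobolev spaces}

\begin{Thm}\label{main_3}
Let $s\in(0,1)$, $p\in[1,\infty)$ and $f\in W^{s,p}(\real^{d})$.
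Put $\kappa:=\sup_{z}|z|^{d+sp}\gamma_{1}(z)$ and $S:=\kappa^{1/p}\|G_{s,p}f\|_{L^{p}}$.
Then
\[
\e[Y^{q}]\leq
\begin{cases}
\big(4^{q}+N_{r}^{q}(\rho_{\infty}S^{p})^{\theta}\big)\,m_{qs}^{\frac{p\theta}{q+p\theta}}, & \text{if }\rho_{\infty}<\infty,\\[4pt]
\big(4^{q}+N_{r}^{q}(\rho_{p^{*}}S)^{\theta}\big)\,m_{qs}^{\frac{\theta}{q+\theta}}, & \text{if }\rho_{p^{*}}<\infty.
\end{cases}
\]
\end{Thm}

\begin{proof}
Since $\gamma_{\varepsilon}(z)\leq\kappa\varepsilon^{sp}|z|^{-d-sp}$, Jensen's inequality gives $O_{\varepsilon}f\leq\varepsilon^{s}\kappa^{1/p}G_{s,p}f$.
By Markov's and H\"older's inequalities, \eqref{tail} holds with $\delta=\rho_{\infty}S^{p}\lambda^{-p}$ in the first case and with $\delta=\rho_{p^{*}}S\lambda^{-1}$ in the second.
Apply \eqref{power} with $a=p$ and $a=1$, respectively.
\end{proof}

\section{Applications}\label{sec_3}

Consider the $d$-dimensional SDE
\[
\rd X(t)=b(t,X(t))\,\rd t+\sigma(t,X(t))\,\rd B(t),\qquad X(0)=x_{0},
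\]
driven by a Brownian motion $B$, and its Euler--Maruyama scheme $X^{(n)}$ with step $T/n$.
Assume that $b$ and $\sigma$ are bounded, Lipschitz in space and $1/2$-H\"older in time, and that $\sigma\sigma^{\top}$ is uniformly elliptic.
We quote two standard facts.
\begin{itemize}
\item[(a)]
For each $p>0$ there is $C_{p}$ such that $\e[|X(T)-X^{(n)}(T)|^{p}]\leq C_{p}n^{-p/2}$ for all $n$ (see, e.g., \cite{KP}).
\item[(b)]
There are $C_{+},c>0$ such that, for all $n$, the vector $X^{(n)}(T)$ has a density bounded by $C_{+}\gamma_{c}(\cdot-x_{0})$ \cite[Theorem 2.1]{LeMe10}.
\end{itemize}
By (a), the bound in (b) passes to the limit $X(T)$.

\begin{Thm}
Let $r\in(1,\infty]$, $q\in[1,r)$ and $f\in BV(\real^{d})\cap L^{r}(\real^{d},\gamma_{c}(\cdot-x_{0}))$.
For every $\beta<\frac{1-q/r}{2(1-1/r)}$ there is a constant $C$ such that
\[
\e\big[|f(X(T))-f(X^{(n)}(T))|^{q}\big]\leq Cn^{-\beta}\quad\text{for all }n\geq1.
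\]
\end{Thm}

\begin{proof}
By (b), $\rho_{\infty}$ and $N_{r}$ are bounded uniformly in $n$.
Theorem \ref{main_0} and (a) give the rate $\frac{p}{2}\cdot\frac{1-q/r}{1+p(1-1/r)}$, which exceeds $\beta$ for large $p$.
\end{proof}

The exponent in Theorem \ref{TTY_thm} gives only $\beta<\frac{1-q/r}{2}$.
The two ranges coincide for $r=\infty$, and the new one is larger for every finite $r$.

\end{document}
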